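\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{{\bar k}}
\newcommand{\rg}{\mathbb{R}\Gamma}
\newcommand{\rh}{\mathbb{R}Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Local jacobians of arbitrary schemes and flat cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

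\begin{abstract}
To\"en has shown that Grothendieck's complex $J_*(X)$ of local jacobians of a smooth variety over a perfect field is a truncation of the algebraic homology of $X$, and that it computes $H^i_{fppf}(X,G)$ provided $G$ is affine when $i>0$ and unipotent when $i>1$. We extend this complex to all quasi-compact and quasi-separated schemes over any field, and compare it with flat cohomology in all degrees and for all commutative algebraic groups. The defect is Cartier dual to the difference between the \'etale and the Nisnevich cohomology of $\Gm$. This gives the exact range of the comparison and, for smooth varieties over an algebraically closed field, an explicit correction of $J_*(X)$ which works without restriction. We also compute the higher homotopy groups of algebraic homology, exactly in characteristic zero and up to infinitesimal groups in general.
\end{abstract}

\maketitle

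\tableofcontents

\section*{Introduction}

This note is concerned with the complex $J_*(X)$ of pro-algebraic groups which Grothendieck attached to a smooth variety $X$ in \cite[p.~109]{GS}. In the fppf form given to it by To\"en \cite{To}, its term of degree $d$ is the product, over the points $x$ of codimension $d$, of the \emph{local jacobians} pro-representing $G\mapsto H^d_x(X,G)$. For $X$ smooth over a perfect field, To\"en proves two comparison theorems. The first identifies $J_*(X)$ with the lowest homotopy object, for Beilinson's t-structure, of the algebraic homology $\HH^{alg}(X)$. The second says that the resulting map
$$\phi^i_G : Ext^i_{naive}(J_*(X),G)\longrightarrow H^i_{fppf}(X,G)$$
is bijective, provided $G$ is affine when $i>0$ and unipotent when $i>1$. The source is computed in the derived category of pro-algebraic groups. Our aim is to find what the second theorem becomes when the assumptions on the field, on $X$ and on $G$ are dropped, and to compute the homotopy objects left open by the first.

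We fix any field $k$, of characteristic $p\geq 0$, and an algebraic closure $\kb$. An \emph{algebraic group} is a commutative group scheme of finite type. The schemes $X$ we consider are quasi-compact and quasi-separated, and may have arbitrary singularities. For such a scheme $U$, let $\J(U)$ be the pro-algebraic group which pro-represents $G\mapsto G(U)$.

\begin{df}
The \emph{jacobian complex} $J(X)$ of a $k$-scheme $X$ is the Nisnevich homology of $X$ with coefficients in the cosheaf $\J$. The fppf homology of the same cosheaf is denoted by $L(X)$.
\end{df}

The details are in \S\ref{s2}. By construction $Ext^i_{naive}(L(X),G)=H^i_{fppf}(X,G)$, and a natural morphism $L(X)\to J(X)$ gives maps
$$\phi^i_G : Ext^i_{naive}(J(X),G)\longrightarrow H^i_{fppf}(X,G).$$
Our first result says that this extends Grothendieck's construction.

\begin{thm}\label{tA}
If $X$ is noetherian of dimension $n$, then $J(X)$ has homology in degrees $[0,n]$. It has a finite filtration whose $d$-th graded piece is a product, over the points $x$ of codimension $d$, of local complexes $J_x$ with homology in degrees $[0,d]$.

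If $X$ is smooth over $k$, then $J_x$ is the local jacobian at $x$ placed in degree $d$, and $J(X)\simeq J_*(X)$. If moreover $k$ is perfect, then $\phi^i_G$ is the map of \cite{To}.
\end{thm}

For a scheme $Y$ we set
$$B^i(Y):=H^i\big(cone(\rg_{Nis}(Y,\Gm)\to \rg_{et}(Y,\Gm))\big).$$
These are torsion groups. They vanish for $i\leq 1$, and if $Y$ is smooth they are equal to $H^i_{et}(Y,\Gm)$ for $i\geq 2$. We write $D(\Lambda)$ for the pro-algebraic group of multiplicative type whose characters form the Galois module $\Lambda$. The main comparison result is the following.

\begin{thm}\label{tB}
Let $X$ be any quasi-compact and quasi-separated $k$-scheme, and let $M(X)$ be the fiber of $L(X)\to J(X)$. Then
$$H_i(M(X))\simeq D(B^i(X_\kb))\qquad\text{for all } i.$$
For every algebraic group $G$ there is an exact sequence
\begin{multline*}
\cdots\to Ext^i_{naive}(J(X),G)\xrightarrow{\phi^i_G} H^i_{fppf}(X,G)\\
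\to Ext^i_{naive}(M(X),G^\mu)\to Ext^{i+1}_{naive}(J(X),G)\to\cdots,
\end{multline*}
where $G^\mu$ is the union of the finite subgroups of $G$ of multiplicative type. In particular:
\begin{enumerate}
\item $\phi^i_G$ is bijective if $i\leq 1$ or if $G$ is unipotent, and it is injective if $i=2$.
\item $\phi^i_G$ is bijective for all $i$ and $G$ if and only if all the groups $B^i(X_\kb)$ vanish. This is the case if $X$ is of finite type and of dimension at most $1$.
\end{enumerate}
\end{thm}

Thus the affineness assumption in To\"en's theorem is unnecessary. The next result shows that the unipotency assumption cannot be weakened at all, and says what must be added to $J_*(X)$ in order to remove it.

\begin{thm}\label{tC}
Assume that $k$ is algebraically closed.
\begin{enumerate}
\item If $X$ is smooth, there is an isomorphism over $J_*(X)$
$$L(X)\simeq J_*(X)\oplus\bigoplus_{m\geq 2}D(H^m_{et}(X,\Gm))[m].$$
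All the maps $\phi^i_G$ are injective. The cokernel of $\phi^2_G$ is the group $Hom(D(H^2_{et}(X,\Gm)),G)$, and for $i\geq 3$ we have canonically
$$H^i_{fppf}(X,G)= Ext^i_{naive}(J_*(X),G)\oplus H^i_{fppf}(X,G^\mu).$$
\item For each $i\geq 2$ there is an abelian variety $X$ of dimension $i$ such that $\phi^i_G$ is surjective only when $G$ is unipotent.
\end{enumerate}
\end{thm}

We finally return to algebraic homology. Its graded pieces are products of local terms $\HH^{alg}_x(X_x)$. To\"en's first theorem computes their homotopy groups in degrees up to the codimension of $x$, and we compute the others.

\begin{thm}\label{tD}
For any $X$ and any $i\geq 1$ there is a natural morphism
$$\pi_i(\HH^{alg}(X))\longrightarrow H_i(L(X)).$$
For $X$ smooth, $x\in X$ of codimension $d$ and $i>d$, there is a natural morphism
$$\pi_i(\HH^{alg}_x(X_x))\longrightarrow D\Big(\bigoplus_{\bar x}H^i_{\bar x}(X_\kb,\Gm)\Big),$$
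where $\bar x$ runs over the points of $X_\kb$ above $x$. Both morphisms have pro-infinitesimal kernel and cokernel. In particular they are isomorphisms if $p=0$.
\end{thm}

Our results have two limitations. When $p>0$ the infinitesimal groups of Theorem~\ref{tD} can be non-zero (Remark~\ref{rline}), and we do not compute them. Also, the base is always a field.

We end with some comments on related work. The existence of a complex computing flat cohomology universally, as $L(X)$ does, is due to Milne \cite{Mi1}. What we add is its relation with local jacobians and with $\Gm$. The extension of $J_*(X)$ to singular schemes is suggested in Grothendieck's letter and is left open in \cite{To}. The closest result is that of Mondal, Moulinos and Yang \cite{MMY}, who prove the unipotent analogues of both of To\"en's theorems for Cohen--Macaulay schemes over any field. With general coefficients the Cohen--Macaulay condition is not enough to keep the local factors in a single degree (Remark~\ref{rcone}). The derived Albanese complexes of \cite{BVK,BiMS} are objects of a similar nature, built from motives. Our last section relies on the methods and computations of Breen \cite{Br1,Br2}.

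\section{Commutative algebraic groups}

We study pro-algebraic groups by mapping them to injective ind-algebraic groups. This section collects what we need about the latter.

\subsection{Reminders on pro-objects and ind-objects}\label{spro}

Let $\A$ be the abelian category of algebraic groups over $k$, and let $\PP=Pro(\A)$ and $\I=Ind(\A)$. As $\A$ is artinian, every object of $\PP$ is the limit of its algebraic quotients. Both $\I$ and $\PP^{op}$ are Grothendieck categories, and $\PP^{op}$ is the category of left exact functors from $\A$ to abelian groups. Every short exact sequence in $\I$ or in $\PP$ comes from a filtered system of short exact sequences in $\A$ (see \cite[\S 8.6]{KS}).

Covariant functors on $\A$ are always extended to $\I$ by filtered colimits. This defines $Hom(P,I)$, $I(U)$, $H^i(X,I)$ and so on, for $P\in\PP$ and $I\in\I$. If $I$ is injective, $Hom(-,I)$ is exact on $\PP$. If $P$ is projective, $Hom(P,-)$ is exact on $\I$. Hence, for a bounded below chain complex $C$ in $\PP$ and an injective resolution $G\to I^\bullet$ in $\I$, the usual double complex argument gives
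\begin{equation}\label{ebal}
\rh_{naive}(C,G)\simeq Tot\, Hom(C,I^\bullet).
\end{equation}
In particular $Ext^i_{naive}(C,I)=Hom(H_i(C),I)$ for $I$ injective. By left exactness and the Yoneda lemma, morphisms $P'\to P$ correspond bijectively to transformations $Hom(P,I)\to Hom(P',I)$ natural in the injective object $I$.

Suppose that $k=\kb$. An algebraic group killed by a positive integer is affine, and is the product of a finite group of multiplicative type and of a unipotent group. The first factor embeds in a torus. The second is zero if $p=0$, and embeds in a product of groups $W_r$ of truncated Witt vectors if $p>0$ (see \cite[IV \S 3, V \S 1]{DG}). It follows that every $G\in\A$ embeds in a smooth group: choose a finite $N\subset G$ with $G/N$ smooth, embed $N$ in a smooth group and form the push-out. Therefore every injective object of $\I$ is a filtered colimit of smooth groups.

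\subsection{The multiplicative part}

For $G\in\A$, let $G^t\in\I$ be the union of the kernels $G[n]$, and let $G^\mu\subset G^t$ be the union of the finite subgroups of multiplicative type. We write $\mu_\infty$ for $\Gm^\mu$. If $k=\kb$ we have a functorial decomposition $G^t=G^\mu\oplus G^u$, with $G^u$ ind-unipotent.

\begin{lem}\label{lexact}
The functors $G\mapsto G^t$ and $G\mapsto G^\mu$ are exact on $\I$, and every integer $n\geq 1$ acts invertibly on $G/G^t$.
\end{lem}

\begin{proof}
It is enough to work with algebraic groups. Left exactness is clear, and so is the injectivity of $n$ on $G/G^t$. The subgroups $n^rG$ stabilize, so $G=G[n^r]+n^rG$ for $r$ large. This shows that $n$ is surjective on $G/G^t$.

Let $G\to N$ be an epimorphism with $nN=0$. By the same equality $G[n^r]\to N$ is an epimorphism. The affine group $G[n^r]$ is an extension of a unipotent group by a finite group $N'$ of multiplicative type. If $N$ is of multiplicative type, the cokernel of $N'\to N$ is both unipotent and of multiplicative type, so it is zero. Hence both functors preserve epimorphisms.
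\end{proof}

\begin{lem}\label{lmult}
Let $\Lambda$ denote a discrete torsion Galois module.
\begin{enumerate}
\item If $P\in\PP$ satisfies $Hom(P,I)=0$ for all injective $I$ with $I^\mu=0$, then $P$ is of the form $D(\Lambda)$.
\item If all the homology groups of a bounded below complex $C$ are of this form, then $Ext^i_{naive}(C,G^\mu)\simeq Ext^i_{naive}(C,G)$ for all $i$ and $G$.
\item If $k=\kb$, then $Ext^i_{naive}(D(\Lambda),\Gm)=0$ for $i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lexact} we have $(G/G^\mu)^\mu=0$, and the class of objects $N\in\I$ with $N^\mu=0$ is stable by quotients and by injective hulls. So $G/G^\mu$ has an injective resolution with terms in this class.

In (1) it follows that every morphism $P\to G$ factors through $G^\mu$. Thus all algebraic quotients of $P$ are finite of multiplicative type. In (2) it follows from \eqref{ebal} that $\rh_{naive}(C,G/G^\mu)=0$.

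For (3), choose a resolution $0\to\Lambda\to\Lambda^0\to\Lambda^1\to 0$ by divisible torsion groups. The functors $G\mapsto Hom(D(\Lambda^j),G)=Hom(D(\Lambda^j),G^\mu)$ are exact, by Lemma~\ref{lexact} and Cartier duality. So $\rh_{naive}(D(\Lambda),\Gm)$ is the complex $\Lambda^0\to\Lambda^1$.
\end{proof}

\subsection{Reminders on cohomology}

Cohomology without a subscript is fppf cohomology. The codimension of a point $x$ is $d=\dim\OO_{X,x}$, and $H^i_x$ is the cohomology of $X_x=Spec\,\OO_{X,x}$ with support in $x$. We use the following facts.

\begin{enumerate}
\item[(F1)] For smooth groups, fppf and \'etale cohomology agree \cite[Thm.~11.7]{Gr}. Hence, if $R$ is a henselian local $\kb$-algebra, $H^q(R,G)$ is torsion for all $q>0$ and all $G$. Indeed $G/G_{red}$ is finite, and $H^q(R,G_{red})$ is a Galois cohomology group.

\item[(F2)] Let $X$ be smooth over $\kb$. Then $H^q_x(X,G)=0$ for $q<d$ and all $G$. The group $H^q(X,\Gm)$ is torsion for $q\geq 2$, and $H^q(X,A)$ is torsion for $q\geq 1$ if $A$ is an abelian variety. See \cite[Prop.~1.2]{To} and its proof.

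\item[(F3)] Let $X$ be smooth over $\kb$. For $n$ invertible in $k$,
$$H^q_x(X,\mu_n)\simeq H^{q-2d}(\kb(x),\mu_n^{\otimes(1-d)}).$$
If $p>0$, the cohomology of $\mu_p[1]$ is the \'etale hypercohomology of a complex $\Omega^{1,cl}\to\Omega^1$ in degrees $0$ and $1$, whose terms are vector bundles on the Frobenius twist of $X$. See \cite[VI.5.1, III.4.14]{Mi2}. Consequently, for every prime $\ell$, we have $H^q_x(X,\mu_\ell)=0$ if $1\leq q\leq d$, and $H^q(X,\mu_\ell)=0$ if $q>2\dim X+2$.

\item[(F4)] On a noetherian scheme, Nisnevich cohomology vanishes in degrees $>\dim X$ \cite[Thm.~1.32]{Ni}. By excision, Nisnevich local cohomology at $x$ vanishes in degrees $>d$. If $X$ is smooth, the divisor sequence is a resolution of $\Gm$ of length one by sums of direct images from points. So in this case the Nisnevich cohomology of $\Gm$, global or local, vanishes in degrees $\geq 2$.
\end{enumerate}

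\subsection{Cohomology with injective coefficients}

The following computation is the basis of the comparison theorem. By (F1) it applies to all henselian local rings over $\kb$, whatever their singularities.

\begin{prop}\label{pkey}
Assume $k=\kb$. Let $R$ be a $k$-algebra such that $Pic(R)=0$ and $H^q(R,G)$ is torsion for all $q>0$ and $G\in\A$. Let $I$ be either $\Gm$ or an injective object of $\I$. Then $H^1(R,I)=0$, and
$$H^q(R,I^\mu)\longrightarrow H^q(R,I)$$
is bijective for $q\geq 2$.
\end{prop}

\begin{proof}
For $q>0$ the group $H^q(R,I/I^t)$ is torsion by assumption and uniquely divisible by Lemma~\ref{lexact}, so it is zero. Therefore
$$H^q(R,I^\mu)\oplus H^q(R,I^u)\longrightarrow H^q(R,I)$$
is surjective for $q=1$ and bijective for $q\geq 2$. This settles the case of $\Gm$, and we now take $I$ injective.

A class in $H^q(R,I^u)$ comes from $H^q(R,N)$ for some morphism $N\to I^u$, where $N$ is a unipotent algebraic group killed by a power of $p$. Embed $N$ in a product $N'$ of groups $W_r$. The morphism extends to $N'\to I$, and this extension factors through $I^u$. As $N'$ is an iterated extension of copies of $\Ga$, we have $H^q(R,N')=0$ for $q>0$. Hence $H^q(R,I^u)=0$ for $q>0$.

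Likewise, a morphism from a finite group of multiplicative type to $I$ factors through a torus $T$, and $H^1(R,T)=0$. So the surjection $H^1(R,I^\mu)\to H^1(R,I)$ is zero.
\end{proof}

\section{The jacobian complex of a scheme}\label{s2}

In this section we construct $J(X)$ and $L(X)$, give their formal properties, and prove Theorem~\ref{tB}.

\subsection{Construction}

We endow the category of $X$-schemes of finite presentation with the Nisnevich or the fppf topology, denoted by $\tau$. Both are defined by finite covering families. Cosheaves with values in $\PP$ will be treated as sheaves with values in $\PP^{op}$.

Finite limits and filtered colimits of left exact functors on $\A$ are computed separately for each $G$. Sheafification only involves these operations, so it is also computed separately for each $G$, and it is left exact. Hence sheaves with values in $\PP^{op}$ form a Grothendieck category. The presheaf
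$$\J : U\longmapsto (G\mapsto G(U))$$
is a sheaf for both topologies, and we choose injective resolutions $\J\to\K^\bullet_\tau$. An injective fppf sheaf is injective as a Nisnevich sheaf. So the identity of $\J$ extends to a morphism $\K^\bullet_{Nis}\to\K^\bullet_{fppf}$, unique up to homotopy.

\begin{df}
The complexes $\K^\bullet_{Nis}(X)$ and $\K^\bullet_{fppf}(X)$, viewed as chain complexes in $\PP$, are denoted by $J(X)$ and $L(X)$. We define $M(X)$ by the exact triangle
$$M(X)\longrightarrow L(X)\longrightarrow J(X).$$
\end{df}

For $I\in\I$ let $\omega_I$ be the functor $P\mapsto Hom(P,I)$ on $\PP^{op}$, so that $\omega_I\J$ is the abelian sheaf $I$.

\begin{lem}\label{lres}
If $I$ is injective, then $\omega_I\K^\bullet_\tau$ is a resolution of $I$ by $\tau$-sheaves which are acyclic on every object of the site. Their restriction maps along open immersions are surjective.
\end{lem}

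\begin{proof}
The functor $\omega_I$ is exact and commutes with filtered colimits. It therefore preserves sheaves, commutes with sheafification, and is exact on sheaves.

Let $\K$ be an injective sheaf. It is also an injective presheaf. If $U_\bullet$ is the \v Cech nerve of a covering, the complex of presheaves $\ZZ[U_\bullet]$ has, on each object, free terms and free homology concentrated in degree $0$. So it remains exact in positive degrees after tensoring with any $Q\in\PP^{op}$. Thus $Hom_{\PP^{op}}(Q,\K(U_\bullet))$ is exact in positive degrees for all $Q$, and the same holds for $\K(U_\bullet)$ and for $\omega_I\K(U_\bullet)$. By Cartan's criterion \cite[Tag 03F9]{St}, $\omega_I\K$ is acyclic. The last assertion follows in the same way from the objectwise split injection $\ZZ[V]\to\ZZ[U]$ attached to an open immersion.
\end{proof}

Let $\epsilon$ be the projection from the fppf site to the Nisnevich site. For $I$ injective the lemma gives
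\begin{equation}\label{edual}
\begin{aligned}
Hom(H_i(J(X)),I)&=H^i_{Nis}(X,I),\\
Hom(H_i(L(X)),I)&=H^i(X,I),\\
Hom(H_i(M(X)),I)&=H^i_{Nis}(X,\tau_{\geq 1}\mathbb{R}\epsilon_*I).
\end{aligned}
\end{equation}
An injective resolution $G\to I^\bullet$ in $\I$ is also a resolution of fppf sheaves. So \eqref{ebal} and the lemma give
\begin{equation}\label{eflat}
\rh_{naive}(L(X),G)\simeq\rg(X,G),
\end{equation}
and $L(X)\to J(X)$ induces the maps $\phi^i_G$. The construction has the following properties.

\medskip
\textbf{Functoriality.} For $f:Y\to X$ the functor $f_*$ preserves injective sheaves, and $\J\to f_*\J$ induces compatible morphisms $J(Y)\to J(X)$ and $L(Y)\to L(X)$.

\medskip
\textbf{Filtration by codimension.} Let $X$ be noetherian and let $\K$ be an injective sheaf. For $Z\subset X$ closed, let $\K_Z(U)$ be the kernel of $\K(U)\to\K(U-Z)$. We set, in $\PP^{op}$,
$$F^d\K(X)=\underset{codim\,Z\geq d}{colim}\,\K_Z(X),\qquad
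\K_x=\underset{x\in U}{colim}\,\K_{\overline{\{x\}}}(U),$$
where $U$ runs over Zariski neighborhoods. Restriction gives a morphism from $F^d/F^{d+1}$ to the sum of the $\K_x$ over the points of codimension $d$. It is an isomorphism: this can be checked after applying the functors $\omega_I$, and it is then a standard fact on flasque sheaves \cite[IV \S 1]{Ha}.

Sums in $\PP^{op}$ are products in $\PP$. So $J(X)$, $L(X)$ and $M(X)$ are filtered, and their graded pieces are products of local complexes $J_x$, $L_x$ and $M_x$. By Lemma~\ref{lres}, the formulas \eqref{edual} and \eqref{eflat} hold for these, with local cohomology at $x$ on the right. Together with (F4) this proves the first part of Theorem~\ref{tA}.

\medskip
\textbf{Change of base field.} In the next lemma the complexes attached to $X_\kb$ are formed over $\kb$.

\begin{lem}\label{lbc}
For $C=J$, $L$ or $M$ we have canonically $H_i(C(X))_\kb\simeq H_i(C(X_\kb))$. If $X$ is of finite type, we also have $H_i(C_x)_\kb\simeq\prod_{\bar x}H_i(C_{\bar x})$, where $\bar x$ runs over the points above $x$.
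\end{lem}

\begin{proof}
The exact functor $\I_k\to\I_\kb$ has a right adjoint $\rho$, which preserves injective objects and filtered colimits. If $G\in\A_\kb$, then $G$ has models $G_{k'}$ over the large finite subextensions $k'$ of $\kb$, and $\rho G$ is the colimit of the Weil restrictions $R_{k'/k}G_{k'}$. These are smooth if $G$ is. Direct image along the finite morphism $X_{k'}\to X$ is exact on the small Nisnevich and \'etale sites. Using (F1) and passing to the limit over $k'$, we get
\begin{equation}\label{erho}
H^i_\tau(X,\rho G)\simeq H^i_\tau(X_\kb,G)
\end{equation}
for smooth $G$ and for both topologies. By \S\ref{spro} this remains true for an injective object $I\in\I_\kb$. Hence \eqref{edual} gives
\begin{align*}
Hom_\kb(H_i(C(X))_\kb,I)&=Hom_k(H_i(C(X)),\rho I)\\
&\simeq Hom_\kb(H_i(C(X_\kb)),I),
\end{align*}
first for $C=J$ and $L$, and then for $M$ by taking cones. This is natural in $I$, which proves the first assertion.

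The second is proved in the same way with supports. Indeed the points $\bar x$ are the generic points of the inverse image of $\overline{\{x\}}$, and every dense open subset of this inverse image contains one which is defined over $k$.
\end{proof}

\subsection{Comparison with flat cohomology}

By Hilbert's theorem 90 we have $B^i(Y)=H^i_{Nis}(Y,\tau_{\geq 2}\mathbb{R}\epsilon_*\Gm)$. The cohomology sheaves of this complex are torsion, since their stalks are Galois cohomology groups. So $B^i(Y)$ is torsion, and is zero for $i\leq 1$. The same holds for the groups $B^i_y(Y)$ defined with local cohomology at a point $y$.

\begin{proof}[Proof of Theorem~\ref{tB}]
Assume first that $k=\kb$, and put $P=H_i(M(X))$. The stalks of $\mathbb{R}^q\epsilon_*I$ are the groups $H^q(R,I)$ with $R$ henselian local. If $I$ is injective and $I^\mu=0$, they vanish for $q>0$ by Proposition~\ref{pkey}. So $Hom(P,I)=0$ by \eqref{edual}, and Lemma~\ref{lmult}(1) shows that $P=D(\Lambda)$ for a torsion group $\Lambda$.

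To find $\Lambda$, let $I$ be an injective hull of $\Gm$. Every non-zero subgroup of $\Gm$ meets $\mu_\infty$, so $I^\mu$ is an essential extension of $\mu_\infty$. But $\mu_\infty$ is injective among ind-finite groups of multiplicative type, because this category is equivalent to that of torsion abelian groups, with $\mu_\infty$ corresponding to $\QQ/\ZZ$. Hence $I^\mu=\mu_\infty$. Proposition~\ref{pkey} now shows that
$$\tau_{\geq 1}\mathbb{R}\epsilon_*\Gm\longrightarrow\tau_{\geq 1}\mathbb{R}\epsilon_*I$$
is a quasi-isomorphism. Therefore
$$\Lambda=Hom(P,\Gm)=Hom(P,I)= H^i_{Nis}(X,\tau_{\geq 1}\mathbb{R}\epsilon_*I)=B^i(X).$$
Any two injective hulls are isomorphic under $\Gm$, so this identification is canonical. We note for later use that, by naturality with respect to $\Gm\to I$, it turns the map $H^i(X,\Gm)\to Hom(P,\Gm)$ induced by $M(X)\to L(X)$ into the obvious map $H^i(X,\Gm)\to B^i(X)$.

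For general $k$, Lemma~\ref{lbc} shows that all algebraic quotients of $H_i(M(X))$ are finite of multiplicative type, and that its characters over $\kb$ form the group $B^i(X_\kb)$. This identification is canonical, so it commutes with $Aut(\kb/k)$. The first assertion is proved.

The exact sequence comes from the triangle defining $M(X)$, together with \eqref{eflat} and Lemma~\ref{lmult}(2). Assertion (1) follows, since $H_i(M(X))=0$ for $i\leq 1$, and since $G^\mu=0$ for $G$ unipotent.

All the $\phi^i_G$ are bijective if and only if $\rh_{naive}(M(X),-)$ vanishes on $\A$, or equivalently on $\I$. This means $M(X)\simeq 0$. Finally, let $X$ be of finite type and of dimension at most $1$. On the small Nisnevich site of $X_\kb$, the stalks of $\mathbb{R}^q\epsilon_*\Gm$ for $q>0$ are groups $H^q(K,\Gm)$, where $K$ is a field of transcendence degree at most $1$ over $\kb$ (see \cite[III.3.11]{Mi2}). They vanish by Tsen's theorem.
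\end{proof}

When $X$ is of finite type, the same proof with local cohomology gives
\begin{equation}\label{eloc}
H_i(M_x)\simeq D\Big(\bigoplus_{\bar x}B^i_{\bar x}(X_\kb)\Big).
\end{equation}

\section{The case of smooth schemes}

Unless otherwise stated, $X$ is smooth over $k$ in this section. By (F4) we have, for $i\geq 2$,
\begin{equation}\label{esm}
B^i(X_\kb)=H^i(X_\kb,\Gm),\qquad B^i_{\bar x}(X_\kb)=H^i_{\bar x}(X_\kb,\Gm).
\end{equation}

\subsection{Recovering Grothendieck's complex}

\begin{prop}\label{psm}
Let $x\in X$ be of codimension $d$. Then $H_i(L_x)=0$ for $i<d$, the complex $J_x$ is $H_d(L_x)[d]$, and $H_i(M_x)\simeq H_i(L_x)$ for $i>d$.
\end{prop}

\begin{proof}
By Lemma~\ref{lbc} we may assume $k=\kb$. The first assertion follows from (F2) and \eqref{edual}. We already know that $H_i(J_x)=0$ for $i>d$. By the long exact homology sequence, it remains to prove that $H_i(M_x)=0$ for $i\leq d$.

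By \eqref{eloc} this means $B^i_x(X)=0$, which is clear for $i\leq 1$. For $2\leq i\leq d$, the group $B^i_x(X)=H^i_x(X,\Gm)$ is torsion. For each prime $\ell$ its $\ell$-torsion is a quotient of $H^i_x(X,\mu_\ell)$, which vanishes by (F3).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{tA}]
By the proposition and \eqref{eflat}, we have $Hom(H_d(L_x),G)=H^d_x(X,G)$. So $H_d(J_x)=H_d(L_x)$ is the local jacobian at $x$. The $d$-th graded piece of $J(X)$ is concentrated in degree $d$. Thus $J(X)$ lies in the heart of Beilinson's t-structure (see \cite[\S 5.1]{BhMS}), and it is isomorphic, as a filtered object, to the complex formed by the groups
$$H_d(Gr_dJ(X))=H_d(Gr_dL(X)).$$
Applying $Hom(-,G)$ to this complex gives the row $\bigoplus_xH^d_x(X,G)$ of the coniveau spectral sequence, with its Cousin differential. This is the definition of $J_*(X)$ in \cite[\S 3.2]{To}.

Assume now that $k$ is perfect. Both To\"en's map and ours come from filtered morphisms
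$$\rh_{naive}(J_*(X),G)\longrightarrow\rg(X,G),$$
natural in $G$, which induce the identity of $\bigoplus_xH^d_x(X,G)$ on $H^d(Gr^d)$. Extend them to $G\in\I$. For injective coefficients, $Gr^d$ of the source is concentrated in degree $d$. For all coefficients, $Gr^d$ of the target lies in cohomological degrees $\geq d$. So the first object is connective and the second is coconnective for Beilinson's t-structure. The space of filtered morphisms between them is therefore discrete, and a morphism is determined by its effect on the groups $H^d(Gr^d)$. Hence the two maps agree on the cosimplicial object associated with an injective resolution of $G$. By totalization they agree on $G$.
\end{proof}

\begin{rmk}\label{rcone}
For singular schemes the local factors cannot be kept in a single degree, even for normal hypersurfaces. Let $k=\kb$, let $X$ be the affine cone over a smooth plane cubic $E$, and let $x$ be the vertex, so that $d=2$. The projection $X_x-\{x\}\to E$ takes different constant values on different lines through $x$, so it does not extend to $X_x$. Hence $H^1_x(X,E)\neq 0$, and $\HH^{alg}_x(X_x)$ is not $2$-connective. By \eqref{eloc} we also have $Ext^1_{naive}(J_x,E)=H^1_x(X,E)$, so $J_x$ has homology in a degree smaller than $2$.
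\end{rmk}

\subsection{The splitting}

We now assume that $k=\kb$.

\begin{proof}[Proof of Theorem~\ref{tC}]
(1) By Theorem~\ref{tB} and Lemma~\ref{lmult}(3) we have $Ext^i_{naive}(M(X),\Gm)=B^i(X)$. The map $H^i(X,\Gm)\to B^i(X)$ is bijective for $i\geq 2$ by \eqref{esm}, and $B^1(X)=0$. Hence
$$Ext^i_{naive}(J(X),\Gm)=0\qquad\text{for } i\geq 2.$$
Let $\Lambda$ be a torsion group. A free resolution of $\Lambda$ gives an exact sequence in $\PP$
$$0\to D(\Lambda)\to\prod\Gm\to\prod\Gm\to 0.$$
As $\PP$ has enough projective objects, $Ext^i_{naive}$ commutes with products in the second variable. Using Lemma~\ref{lmult}(3) again, we find for all torsion groups $\Lambda$ and $\Lambda'$
\begin{align}
Ext^i_{naive}(J(X),D(\Lambda))&=0\qquad\text{for } i\geq 3,\label{ev1}\\
Ext^i_{naive}(D(\Lambda'),D(\Lambda))&=0\qquad\text{for } i\geq 2.\label{ev2}
\end{align}

By (F3) the torsion groups $H^m(X,\Gm)$ vanish for $m$ large, so $M(X)$ has bounded homology. By \eqref{ev2} its Postnikov invariants vanish one after the other, and
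$$M(X)\simeq\bigoplus_{m\geq 2}D(H^m(X,\Gm))[m].$$
The connecting morphism $J(X)\to M(X)[1]$ then lies in a sum of groups \eqref{ev1} with $i=m+1\geq 3$, so it is zero. This gives the decomposition of $L(X)$, the injectivity of $\phi^i_G$ and the cokernel of $\phi^2_G$.

For $i\geq 3$, \eqref{ev1} gives $Ext^i_{naive}(J(X),G^\mu)=0$. So the map
$$H^i(X,G^\mu)\to Ext^i_{naive}(M(X),G^\mu)=Ext^i_{naive}(M(X),G)$$
is bijective for $i\geq 3$. It factors through $H^i(X,G)$, and this proves the last formula.

\medskip
(2) Choose non-isogenous elliptic curves $E$ and $E'$, ordinary if $p>0$, and let $X=E\times (E')^{i-1}$. Let $G$ be a group which is not unipotent. It has a non-zero subquotient which is an abelian variety or is of multiplicative type. So $G^\mu\neq 0$ by Lemma~\ref{lexact}, and $G$ contains $\mu_\ell$ for some prime $\ell$. By (1) the cokernel of $\phi^i_G$ contains
$$Hom(D(H^i(X,\Gm)),\mu_\ell)=H^i(X,\Gm)[\ell].$$

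Suppose that this group is zero. By the Kummer sequence, the group $T=\lim_rH^i(X,\mu_{\ell^r})$ is then the $\ell$-adic completion of $H^{i-1}(X,\Gm)$. All the groups $H^q(X,\mu_{\ell^r})$ are finite; for $\ell=p$ this is because $X$ is ordinary \cite[\S 7]{BK}. If $i=2$, the rank of $T$ is the Picard number of $E\times E'$, which is $2$. If $i\geq 3$, the group $H^{i-1}(X,\Gm)$ is torsion with finite $\ell$-torsion, so $T$ is finite.

On the other hand, for $\ell\neq p$ the rank of $T$ is the Betti number $\binom{2i}{i}$. For $\ell=p$ it is the dimension of the slope one part of the $i$-th crystalline cohomology \cite[II.5.5]{Il}, which is $i^2$. This is a contradiction in all cases.
\end{proof}

\section{Higher homotopy groups of algebraic homology}

Algebraic homology is defined by means of extension groups of abelian fppf sheaves, which we denote by $Ext^j_{fppf}$. To compare it with $L(X)$ we look for injective objects of $\I$ which are acyclic for these groups.

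We will use the Breen--Deligne resolution \cite[Thm.~4.10]{Sc}. It is a functorial resolution of an abelian sheaf $G$ whose terms are finite sums of sheaves $\ZZ[G^r]$. In particular $Ext^j_{fppf}(G,-)$ commutes with filtered colimits for $G\in\A$.

\subsection{A vanishing result}

In this subsection $k=\kb$. If $p>0$ we denote the Frobenius morphism by $F$, and we need the following computation of Breen \cite[Thm.~1.3]{Br2}. The group $\mathcal{E}^j=Ext^j(\Ga,\Ga)$, taken in sheaves of $\mathbb{F}_p$-vector spaces, is zero for $j$ odd and is $k[F]/(F^{v_p(j/2)+1})$ for $j>0$ even. The complex $\Ga\otimes^{\mathbb{L}}\mathbb{F}_p$ has homology $\Ga$ in degrees $0$ and $1$, so we have exact sequences of $k[F]$-modules
$$\mathcal{E}^{j-2}\to\mathcal{E}^j\to Ext^j_{fppf}(\Ga,\Ga)\to\mathcal{E}^{j-1}.$$
Hence $Ext^j_{fppf}(\Ga,\Ga)$ is killed by a power of $F$ for $j\geq 2$. It is non-zero for $j=2p$, because $\mathcal{E}^{2p-2}$ has dimension $1$ and $\mathcal{E}^{2p}$ has dimension $2$.

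\begin{prop}\label{pvan}
Let $I\in\I$ be injective. If $p>0$, assume that $F:I\to I^{(p)}$ is a monomorphism. Then $Ext^j_{fppf}(G,I)=0$ for all $G\in\A$ and all $j>0$.
\end{prop}

\begin{proof}
We start with a lemma. Its proof is a weight argument of the kind introduced in \cite{Br1}.

\begin{lem}\label{ltors}
For $G,H\in\A$ and $j\geq 2$, the group $Ext^j_{fppf}(G,H)$ is torsion.
\end{lem}

\begin{proof}[Proof of the lemma]
By d\'evissage, we may assume that each of $G$ and $H$ is $\Gm$, an abelian variety, or $\Ga$ with $p=0$. Put $H_\QQ=H\otimes\QQ$. We must show that $Ext^j_{fppf}(G,H_\QQ)=0$.

Let $C$ be the reduced normalized bar complex of $G$. For $s\geq 1$, its term $C_s$ is the quotient of $\ZZ[G^s]$ by the degenerate elements. We have $H_1(C)=G$ and $H_s(C)\otimes\QQ=\bigwedge^s(G\otimes\QQ)$. Let $\theta$ denote the operators induced by multiplication by $2$ on $G$, and consider the exact sequence
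$$Ext^j_{fppf}(\tau_{\geq 2}C,H_\QQ)\to Ext^j_{fppf}(G,H_\QQ)\to Ext^{j+1}_{fppf}(C,H_\QQ),$$
where the truncation is homological. On the middle term $\theta=2$, whereas the left term is killed by $\prod_{2\leq s\leq j}(\theta-2^s)$. So the first map is zero. It is thus enough to show that $\theta-2$ is injective on $Ext^m_{fppf}(C,H_\QQ)$ for $m\geq 3$.

If $G=\Gm$ and $H=\Ga$, this group is the Hochschild cohomology of a torus, so it is zero. In the other cases we use the spectral sequence
$$E_1^{s,t}=Ext^t_{fppf}(C_s,H_\QQ)\Longrightarrow Ext^{s+t}_{fppf}(C,H_\QQ).$$
Here $E_1^{s,t}$ consists of the classes in $H^t(G^s,H)\otimes\QQ$ which vanish on the $s$ coordinate subgroups $G^{s-1}$. We claim that for $s+t\geq 3$ it is a sum of eigenspaces of $\theta$ with eigenvalues $2^w$, $w\geq 2$. This will prove the lemma.

Let $H=\Ga$. If $G=\Ga$, only $t=0$ contributes, and $E_1^{s,0}$ consists of polynomials divisible by $x_1\cdots x_s$. So $w\geq s\geq 3$. If $G$ is an abelian variety, then $w=t$, and the K\"unneth formula shows that $E_1^{s,t}=0$ unless $t\geq s$. So $w\geq 2$.

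Let $H$ be $\Gm$ or an abelian variety. Pointed morphisms $G^s\to H$ are homomorphisms, so $E_1^{s,0}=0$ for $s\geq 2$. By (F2), the only terms left have $H=\Gm$, $t=1$ and $s\geq 2$. They vanish if $G$ is affine. If $G$ is an abelian variety, they vanish for $s\geq 3$ by the theorem of the cube, and $E_1^{2,1}=Hom(G,G^\vee)\otimes\QQ$, on which $\theta=4$.
\end{proof}

We return to the proposition. An extension of algebraic groups in the category of sheaves is an algebraic group \cite[Lem.~1.1]{To}, so the case $j=1$ follows from the injectivity of $I$. Let $j\geq 2$. If $p>0$, then $F:I\to I^{(p)}$ is an isomorphism, since $I$ is a filtered colimit of smooth groups. By d\'evissage on $G$ it is enough to treat four cases.

\emph{The case $G=\ZZ/\ell$.} This is clear, as $H^q(Spec\,k,-)=0$ for $q>0$.

\emph{The case where $p>0$ and $G$ is killed by $F$.} The Frobenius morphism is defined and natural on all abelian sheaves. So for $\xi\in Ext^j_{fppf}(G,I)$ we have $F\circ\xi=\xi^{(p)}\circ F=0$, and $\xi=0$. With the first case, this proves the proposition for all finite groups.

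\emph{The case where $p>0$ and $G=\Ga$.} As $F$ is a monomorphism on $I^\mu$, this object has no $p$-primary part. So $p$ acts invertibly on $I/I^u$, and $Ext^j_{fppf}(\Ga,I)=Ext^j_{fppf}(\Ga,I^u)$. As in the proof of Proposition~\ref{pkey}, every element of this group comes from $Ext^j_{fppf}(\Ga,N')$, where $N'$ is an iterated extension of copies of $\Ga$. By Breen's computation it is killed by a power of $F$. Hence it is zero.

\emph{The case where $G$ is $\Gm$, an abelian variety, or $\Ga$ with $p=0$.} For $n\geq 1$ the sequence $0\to G[n]\to G\to G\to 0$ is exact, and $G[n]$ is finite. As $Ext^{j-1}_{fppf}(G[n],I)=0$, the group $Ext^j_{fppf}(G,I)$ is torsion free. It vanishes by Lemma~\ref{ltors}.
\end{proof}

\subsection{Comparison with algebraic homology}

The field $k$ is arbitrary again. We recall the definition of $\HH^{alg}(X)$ from \cite[Prop.~1.4, Def.~2.1]{To}; it makes sense over any field. Consider the bounded connective complexes $E$ of fppf sheaves such that $\pi_0(E)$ is a group scheme locally of finite type with countably many components, and $\pi_i(E)\in\A$ for $i>0$. Then $\HH^{alg}(X)$ is the pro-system of these complexes, indexed by the morphisms $X\to E$. In particular, for $G\in\I$,
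$$H^i(X,G)=\underset{X\to E}{colim}\,Ext^i_{fppf}(E,G).$$
The local object $\HH^{alg}_x(X_x)$ is the cofiber of $\HH^{alg}(X_x-\{x\})\to\HH^{alg}(X_x)$.

\begin{proof}[Proof of Theorem~\ref{tD}]
Let $i\geq 1$. Applying $\pi_i$ to morphisms $E\to G[i]$ gives natural maps
$$e_G:H^i(X,G)\longrightarrow Hom(\pi_i(\HH^{alg}(X)),G).$$
For $G$ injective the source is $Hom(H_i(L(X)),G)$. By \S\ref{spro} these maps define a morphism $u:\pi_i(\HH^{alg}(X))\to H_i(L(X))$.

Let $I\in\I_\kb$ be as in Proposition~\ref{pvan}, and let $\rho$ be as in the proof of Lemma~\ref{lbc}. We claim that $e_{\rho I}$ is bijective. As $X$ is quasi-compact, we may restrict the pro-system to those $E$ for which the geometric components of $\pi_0(E)$ form a finitely generated group. Then $\pi_0(E)$ is an extension of a Galois lattice by an algebraic group. If $N$ is an algebraic group or a Galois lattice, we have
$$Ext^j_{fppf}(N,\rho I)\simeq Ext^j_{fppf}(N_\kb,I).$$
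This follows from \eqref{erho}, using the Breen--Deligne resolution in the first case and a resolution by permutation lattices in the second. For $j>0$ the right hand side vanishes, by Proposition~\ref{pvan} in the first case and because $N_\kb$ is free in the second. Therefore $Ext^j_{fppf}(\pi_m(E),\rho I)=0$ for all $m$ and all $j>0$. So $Ext^i_{fppf}(E,\rho I)=Hom(\pi_i(E),\rho I)$, which proves the claim.

Let $P$ be the kernel or the cokernel of $u$. As $\rho I$ is injective, the claim gives
$$Hom_\kb(P_\kb,I)=Hom_k(P,\rho I)=0.$$
If $p=0$ this shows that $P=0$. If $p>0$, let $G$ be an algebraic quotient of $P_\kb$, and let $G^{inf}\in\I_\kb$ be the union of the kernels of the iterates of Frobenius on $G$. Then $F$ is a monomorphism on $G/G^{inf}$, and hence on its injective hull. So $P_\kb\to G$ factors through $G^{inf}$, and $G$ is infinitesimal. This proves the first assertion.

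Now let $X$ be smooth, let $x$ have codimension $d$, and let $i>d$. By Proposition~\ref{psm}, \eqref{eloc} and \eqref{esm} (or Hilbert's theorem 90 if $i=1$), the target of the second morphism of the theorem is $H_i(L_x)$. If $d=0$ we apply the first assertion to the scheme $X_x$. If $d\geq 1$, then $i\geq 2$, and we have as before natural maps
$$H^i_x(X,G)\longrightarrow Hom(\pi_i(\HH^{alg}_x(X_x)),G),$$
which define the required morphism. They are bijective for $G=\rho I$, by the five lemma and the claim applied to $X_x$ and $X_x-\{x\}$ in degrees $i-1$ and $i$. We conclude as above.
\end{proof}

In characteristic zero the answer can be written in terms of Galois cohomology of residue fields.

\begin{cor}
Let $X$ be smooth over an algebraically closed field of characteristic $0$, and let $x$ be of codimension $d$. Then $\pi_{d+1}(\HH^{alg}_x(X_x))=0$, and for $j\geq 2$
\begin{align*}
\pi_{d+j}(\HH^{alg}_x(X_x))&\simeq D\big(H^{j-d}(k(x),\QQ/\ZZ(1-d))\big),\\
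\pi_j(\HH^{alg}(X))&\simeq H_j(J_*(X))\times D(H^j(X,\Gm)).
\end{align*}
\end{cor}

\begin{proof}
The last formula follows from Theorems~\ref{tC} and \ref{tD}. For the others we must compute $H^m_x(X,\Gm)$ for $m>d$. These groups are torsion. So $H^m_x(X,\mu_\infty)\to H^m_x(X,\Gm)$ is surjective for $m=d+1$ and bijective for $m>d+1$, and its source is given by (F3). It remains to see that $H^{d+1}_x(X,\Gm)=0$. For $d\geq 2$ this follows from (F3). For $d=0$ it is Hilbert's theorem 90. For $d=1$ it holds because the Brauer group of a discrete valuation ring injects into that of its fraction field.
\end{proof}

\begin{rmk}\label{rline}
When $p>0$ the infinitesimal groups cannot be omitted from Theorem~\ref{tD}. Take $k=\kb$ and $X=\mathbb{A}^1$. By (F2), Proposition~\ref{pkey} applies to $k[t]$. Since $H^q(\mathbb{A}^1,\Gm)=0$ for $q>0$, it shows that $H_i(L(\mathbb{A}^1))=0$ for $i>0$. We claim that $\pi_i(\HH^{alg}(\mathbb{A}^1))$ is nevertheless non-zero for some $i>0$.

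We have $\pi_0(\HH^{alg}(\mathbb{A}^1))=\ZZ\times P$, where the pro-unipotent group $P$ pro-represents pointed morphisms from $\mathbb{A}^1$. Let $W$ be the pro-system of the $W_r$. The Teichm\"uller maps $t\mapsto[t^m]$, for $m$ prime to $p$, define a morphism $P\to\prod_mW$. An element of $W_r(tk[t])$ is uniquely a finite sum $\sum V^a[c_{a,e}t^e]$, and an element of $Hom(W,W_r)$ is uniquely a finite sum $\sum V^a[c_{a,b}]F^b$, with $a<r$ in both cases. So our morphism is bijective on $Hom(-,W_r)$ for all $r$, and it is an isomorphism.

If the claim were false, $colim_r\,Ext^j_{fppf}(W_r,\Ga)$ would thus be a direct summand of $H^j(\mathbb{A}^1,\OO)$, and would vanish for $j>0$. The exact sequence $0\to W\xrightarrow{V}W\to\Ga\to 0$ would then give $Ext^j_{fppf}(\Ga,\Ga)=0$ for all $j\geq 2$. We have seen that this fails for $j=2p$.
\end{rmk}

\end{document}
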